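# Bistability and decay of Néel order in the dissipative Dicke-Ising chain beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse and longitudinal Dicke-Ising chains with cavity loss are analyzed from the full Lindblad equation, without factorizing spin correlations. We determine the exact stability threshold of the normal phase and prove that long-lived normal and superradiant states coexist in explicit parameter windows. Two mean-field predictions fail. The transverse chain is bistable, and the bistable window of the longitudinal chain stays open at the Ising critical point, so the predicted tetracritical point is absent. In the longitudinal chain, cavity noise also erodes the Néel order of the normal state by creating ballistic domain walls. For $N$ spins, the relative loss is at most of order $t^2/N$. In a window of times growing with $N$, it is asymptotic to $\Lambda t^2/N$, with an exact coefficient $\Lambda>0$. Under an additional dilute-gas assumption, the order decays as $e^{-\Lambda t^2/N}$ while the cavity is still dark.

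## I. INTRODUCTION

The Dicke model of $N$ spins sharing one cavity mode is the standard setting for the superradiant transition [1]. Photon loss shifts the threshold, and mean-field theory describes the resulting transition accurately at large $N$ [2].

The Dicke-Ising model (DIM) adds a nearest-neighbor interaction. At equilibrium, the cavity can still be replaced by a self-consistent field [3], but the spins remain correlated. These correlations can make the superradiant transition first order in a chain [4–7]. The exact energy functional and its metastable branches are analyzed in Ref. [7], and the large-$N$ linear response in Ref. [8].

Less is known about the open DIM. Wang, Li, and Chen [9] obtained its phase diagram with factorized spins. For Ising coupling transverse to the cavity axis, they found only continuous transitions. For longitudinal coupling, they found a bistable region of antiferromagnetic normal (AFN) and superradiant states. This region closes at a tetracritical point, where it touches the paramagnetic normal (PN) phase. A two-atom version has since been studied [10]. For other interacting systems, approximate thermal and kinetic theories show that cavity fluctuations select the final state through slow heating [11–13].

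In this work, we treat the chains of Ref. [9] at fixed coupling and damping, with no thermalization hypothesis. We prove bistability and correct the structure of both phase diagrams. We then calculate a secular decay of Néel order that points to a time scale $\sqrt N$, much shorter than the heating time of order $N$. The picture of order destroyed by ballistic domain walls is due to Sachdev and Young [14], and has been applied to chains with a fluctuating transverse field [15]. Here we derive the source of these walls from the coupled quantum dynamics, including cavity feedback.

Section II defines the models and their ground-state response. Section III presents the dissipative phase diagram and the decay law, and Sec. IV concludes. The proofs are given in the Appendices.

## II. DICKE-ISING CHAINS AND THE GROUND-STATE RESPONSE

On a ring with an even number $N$ of sites, we consider

$$
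H=\omega a^\dagger a+H_s+\frac{g}{\sqrt N}(a+a^\dagger)M,\qquad M=\sum_j\sigma_j^x, \tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a). \tag{2}
$$

The spin Hamiltonian is $H_s=\frac\Omega2\sum_j\sigma_j^z+H_{\rm Ising}$. The *transverse* chain has $H_{\rm Ising}=J\sum_j\sigma^z_j\sigma^z_{j+1}$, and the *longitudinal* chain has $H_{\rm Ising}=J\sum_j\sigma^x_j\sigma^x_{j+1}$. All parameters are positive. The mean-field equations of Ref. [9] have coordination number two and refer to these chains.

We take $J>\Omega/4$ in the transverse case and $J\neq\Omega/2$ in the longitudinal case, so that $H_s$ is gapped. The longitudinal chain is Néel ordered for $J>\Omega/2$, with staggered magnetization $m_0=(1-\Omega^2/4J^2)^{1/8}$. Its excitations are free fermions with dispersion [16]

$$
\epsilon_k=\sqrt{(2J-\Omega)^2+8J\Omega\sin^2(k/2)}. \tag{3}
$$

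Let $e(h)$ be the ground-state energy per site of $H_s+hM$ as $N\to\infty$. Define

$$
W^2=\omega^2+\kappa^2,\qquad \lambda=\frac{g^2\omega}{W^2},\qquad f(h)=e(h)+\frac{h^2}{4\lambda}. \tag{4}
$$

This is the equilibrium functional [3,7] with a loss-dependent coupling. For a ground state $|+\rangle$ of $H_s$, let $S(d\nu)$ be the limiting excitation-energy measure of $M|+\rangle/\sqrt N$. The susceptibility and the critical coupling are

$$
\chi(z)=\int\frac{2\nu\,S(d\nu)}{\nu^2-z^2},\qquad \lambda_c=\frac1{2\chi(0)}. \tag{5}
$$

The *normal initial state* is $|+\rangle$ with an empty cavity. In an ordered phase, $|+\rangle$ is one of the two Néel ground states. Constants $C,c>0$ depend on the parameters but not on $t$ or $N$, and $N$ is always large enough.

## III. DISSIPATIVE PHASE DIAGRAM

Let $n(t)=\langle a^\dagger a\rangle$ under Eq. (2).

**Theorem 1.** For either chain the following hold.

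**(i)** *Normal branch.* If $\lambda<\lambda_c$, the normal initial state satisfies

$$
n(t)\le C\left[1+t+\frac{(1+t)^3}{N}\right]. \tag{6}
$$

Hence $n(t)/N\to0$ for $t=o(N^{2/3})$.

**(ii)** *Instability.* If $\lambda>\lambda_c$, then for the same state $\liminf_{N\to\infty}n(t)$ is not bounded by any polynomial in $t$.

**(iii)** *Superradiant branch.* If $f(h)<f(0)$ for some $h$, there is an initial state with $n(t)\ge cN$ for $0\le t\le cN$.

We call the chain *bistable* when (i) and (iii) both apply. Both branches then persist forever if $N\to\infty$ is taken first, which is the order of limits implicit in Ref. [9].

Below we use the identities

$$
\int_{-\pi}^{\pi}\frac{dk}{2\pi}|1-\gamma e^{ik}|=\sum_{l\ge0}c_l\gamma^{2l},\qquad
\sum_l c_l=\frac4\pi,\qquad \sum_l2lc_l=\frac2\pi, \tag{7}
$$

where $0\le\gamma\le1$ and $c_l=\binom{1/2}{l}^2$. In particular, $c_0=1$ and $c_1=1/4$.

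### A. Dissipative transverse chain

Here $f(0)=-J$, and a spin flip costs $4J\pm\Omega$ depending on the sublattice. Thus $\lambda_c=J-\Omega^2/16J$, which agrees with the mean-field threshold.

To test condition (iii), take $h=3J/2$ and use the ground state of the $\Omega=0$ chain in this field as a trial state. It has $\langle\sigma_j^z\rangle=0$. By Eq. (7), its energy per site is at most $-h-J^2/4h=-5J/3$. Therefore $f(3J/2)\le-5J/3+9J^2/16\lambda$, and the chain is bistable for

$$
\frac{27}{32}J<\lambda<J-\frac{\Omega^2}{16J}. \tag{8}
$$

This window is nonempty for $J>\sqrt{2/5}\,\Omega$. It is the dissipative counterpart of the first-order equilibrium transition [5,7], and it is missing from the mean-field diagram.

### B. Dissipative longitudinal chain

Rotating every second spin makes the Ising bond ferromagnetic and gives $M$ momentum $\pi$. The dispersion (3) is subadditive, $\epsilon_{k+k'}\le\epsilon_k+\epsilon_{k'}$. By concavity of the square root,

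$$
\epsilon_k\ge|2J-\Omega|+2\min(2J,\Omega)\sin^2(k/2).
$$

In the paramagnet, subadditivity shows that $S$ is supported on $\nu\ge\nu_0=\epsilon_\pi=2J+\Omega$. In the ordered phase, $M$ creates at least two domain walls. Then $\epsilon_k+\epsilon_{\pi-k}\ge4J$ gives $\nu_0=4J$.

Let $m_z=-\langle\sigma_j^z\rangle=-2\partial_\Omega e(0)$. The sum rule $\int\nu\,S(d\nu)=\langle[M,[H_s,M]]\rangle/2N=\Omega m_z$ yields

$$
\lambda_c\ge\frac{\nu_0^2}{4\Omega m_z}. \tag{9}
$$

For the superradiant branch, optimize a uniform product state together with $h$. With $u=\lambda-J\ge\Omega/4$, this gives

$$
\min_h f\le-u-\frac{\Omega^2}{16u}. \tag{10}
$$

With $\gamma=\min(\Omega/2J,\,2J/\Omega)$, Eqs. (3) and (7) give

$$
-f(0)=\max(J,\Omega/2)\sum_lc_l\gamma^{2l}
\le\max(J,\Omega/2)\left(1+\frac{\gamma^2}4+0.0233\gamma^4\right). \tag{11}
$$

**(i)** *AFN side, $J>\Omega/2$.* Here $m_z=\sum_l2lc_l\gamma^{2l-1}\le2\gamma/\pi$, so $\lambda_c\ge4\pi J^3/\Omega^2$. At $u=1.04J$, the magnitude of (10) is $J(1.04+\gamma^2/4.16)$, which exceeds the bound (11) for every $\gamma\le1$. Since $f$ decreases with $\lambda$, the chain is bistable for $2.04J\le\lambda<\lambda_c$, and in particular for

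$$
2.04\,J\le\lambda<\frac{4\pi J^3}{\Omega^2}. \tag{12}
$$

The upper end is always larger than $\pi J$. The window therefore has width greater than $1.1J$ all the way to the Ising critical point.

**(ii)** *PN side, $0.3\Omega\le J<\Omega/2$.* Now $m_z\le1-\gamma^2/4$, so $\lambda_c\ge\Omega(1+\gamma)^2/(4-\gamma^2)$. When $\lambda$ equals this lower bound,

$$
u=\frac\Omega4(1+w),\qquad w=\frac{(5+2\gamma)\gamma^2}{4-\gamma^2}.
$$

By Eqs. (10) and (11), condition (iii) of Theorem 1 holds if $w^2/(1+w)>\gamma^2/2+0.0466\gamma^4$. For $\gamma\ge0.6$ we have $w\ge1.7\gamma^2$, so the left side is at least $0.64\gamma^2$. The inequality is strict and persists at slightly smaller $\lambda$. Hence a bistable window exists throughout this range of $J$.

Bistability thus extends across the Ising transition instead of ending there. The tetracritical point of Ref. [9] does not exist in the chain.

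### C. Decay of the Néel order

Take the longitudinal chain with $J>\Omega/2$, and let $m_{\rm AF}=N^{-1}\sum_j(-1)^j\sigma_j^x$. We remove oscillations at the gap frequency and above by defining

$$
\overline m=\int\theta(u)\,e^{iH_su}m_{\rm AF}e^{-iH_su}\,du. \tag{13}
$$

Here $\theta$ is a real, even Schwartz function of integral one, whose Fourier transform is supported below the gap. For $\lambda<\lambda_c$ and $t=O(\sqrt N)$, the expectations of $\overline m$ and $m_{\rm AF}$ differ by $O(N^{-1/4})$.

The vector $M|+\rangle/\sqrt N$ has components $\phi_{2l}(\mathbf k)$ with $2l$ domain walls of total momentum $\pi$. These are the form factors of the Ising chain. Their squared moduli define the spectral measure $S$, with energy $E(\mathbf k)=\sum_i\epsilon_{k_i}$.

Order the group velocities $d\epsilon_k/dk$ of the walls as $v_1\le\dots\le v_{2l}$. The reversed region between them grows at the rate

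$$
L(\mathbf k)=\sum_{i=1}^l(v_{2i}-v_{2i-1}).
$$

The cavity enters through

$$
\Xi(z)=W^2-z^2-2i\kappa z-2\omega g^2\chi(z),\qquad
\Gamma(\nu)=\frac{2g^2\kappa\,[\kappa^2+(\omega-\nu)^2]}{|\Xi(\nu+i0)|^2}. \tag{14}
$$

**Theorem 2.** Let $J>\Omega/2$ and $\lambda<\lambda_c$, and start from the normal initial state.

**(i)** At all times, $|\langle\overline m\rangle-m_0|\le C(1+t)^2/N$.

**(ii)** There is $\alpha>0$ such that, as $t\to\infty$ with $t\le N^\alpha$,

$$
1-\frac{\langle\overline m\rangle}{m_0}=[\Lambda+o(1)]\frac{t^2}{N}, \tag{15}
$$

where

$$
\Lambda=\sum_{l\ge1}\int_{\sum k_i=\pi}d\mathbf k\,|\phi_{2l}(\mathbf k)|^2\,\Gamma\big(E(\mathbf k)\big)L(\mathbf k)>0. \tag{16}
$$

The coefficient is exact in $g$, $\kappa$, and $\Omega/J$. Its meaning is simple. The cavity creates groups of walls at a total rate $\int\Gamma\,dS$ that is independent of $N$, and each group then reverses a number of spins proportional to its age.

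For $\Omega\ll J$, the two-wall term dominates. Its weight is $(\Omega/4J)^2\,2\cos^2k\,dk/2\pi$ on $[-\pi,\pi]$, and its energy is $4J+(\Omega^2/2J)\sin^2k$. Inside this band, $\chi\simeq(-1+i|\cot k|)/4J$. With $\beta=\omega g^2/2J$, the leading term of Eq. (16) is

$$
\Lambda\simeq\frac{g^2\kappa\Omega^4[\kappa^2+(\omega-4J)^2]}{2\pi J^3}
\int_0^{\pi/2}\frac{\sin k\,\cos^3k\;dk}{(W^2-16J^2+\beta)^2+(8\kappa J+\beta\cot k)^2}. \tag{17}
$$

Theorem 2 shows that the order survives for $t\ll\sqrt N$, and that its leading correction reaches order one when extrapolated to $t\sim\sqrt N$. Up to that time, the wall density is provably $O(N^{-1/2})$.

Suppose, as in the dilute-gas theory [14,15], that creation events remain independent and keep the rate $\Gamma$ on this scale. The number of reversed regions covering a given site is then Poisson distributed with mean $\Lambda t^2/2N$. Averaging its parity gives

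$$
\langle m_{\rm AF}\rangle\simeq m_0\,e^{-\Lambda t^2/N}. \tag{18}
$$

We have not proved this assumption. Equation (18) is therefore a conditional prediction, whose first nontrivial term is established by Eq. (15).

## IV. CONCLUSION

We have established bistability for the full Lindblad dynamics of both Dicke-Ising chains. The upper edge of the bistable region is exactly $\lambda_c$, and explicit bistable windows are given by Eqs. (8) and (12). Bistability does not require longitudinal coupling or Néel order, and it does not terminate at a tetracritical point.

In the longitudinal chain, the AFN state loses order quadratically in time, with the exact coefficient (16). If the dilute-gas assumption holds, the order disappears at $t\sim\sqrt{N/\Lambda}$, while the photon density provably stays negligible for $t\ll N^{2/3}$.

Three questions remain open: a proof of Eq. (18), the exact lower edge of the bistable region, and the state reached when $t\to\infty$ precedes $N\to\infty$.

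## APPENDIX A: GROUND-STATE ESTIMATES

We call $O=\sum_jo_j$ *quasi-local* if each $o_j$ is approximated by operators supported within distance $r$ of $j$, with an error that decays faster than any power of $r$, uniformly in $j$ and $N$. This class is closed under commutators. By the Lieb-Robinson bound [17], it is also preserved by evolution for a time $u$ under an exponentially decaying interaction, with constants polynomial in $|u|$. It is therefore closed under averaging in $u$ with a Schwartz function.

*Choice of frame.* In the longitudinal chain, rotate every second spin by $\pi$ about $z$. Then apply the Bogoliubov transformation that relates $H_s$ to its limit $\Omega=0$ if $J>\Omega/2$, or to its limit $J=0$ if $J<\Omega/2$ [16].

The Bogoliubov angle is analytic and periodic in $k$. Its generator is thus a translation-invariant sum of spin strings with exponentially decaying coefficients, and the transformation preserves quasi-locality. We drop exponentially small finite-size terms, which do not affect any estimate for $t\le N$. For $t\ge N$, the bounds in Theorems 1(i) and 2(i) are trivial. The transverse chain needs no transformation.

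In every case, $H_s$ becomes a constant plus an operator $H_0$ with

$$
[H_0,\mathcal N]=0,\qquad \Delta\mathcal N\le H_0\le C\mathcal N,\qquad \mathcal N=\sum_jn_j. \tag{A1}
$$

The commuting projectors $n_j$ detect domain walls, or flipped spins in the paramagnet. One can take $\Delta=|2J-\Omega|$ in the longitudinal chain and $\Delta=2J-\Omega/2$ in the transverse chain.

The kernel of $\mathcal N$ is spanned by one or two product states, which we call vacua. When there are two, they are exchanged by a symmetry of $H_0$ and $M$. The transformed $M$ is quasi-local. Grouped in two-site cells, its terms have zero matrix elements between vacua.

**Lemma.** Let $O=\sum_jo_j$ be quasi-local.

(a) If every $o_j$ has zero expectation in each vacuum, then $\|O\psi\|\le C\sqrt N\,\|(\mathcal N+1)^{1/2}\psi\|$.

(b) If every $o_j$ and $o_j^\dagger$ annihilates the vacua, then $\|O\psi\|\le C\|\mathcal N\psi\|$.

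*Proof.* Let $p_{j,r}$ project onto the absence of defects in $[j-r,j+r]$, and put $q_{j,r}=1-p_{j,r}$. Choose approximants $o_{j,r}$ supported strictly inside this interval.

In case (a), subtract a combination of the identity and a one-site operator distinguishing the vacua, so that $p_{j,r}o_{j,r}p_{j,r}=0$. In case (b), replace $o_{j,r}$ by $q_{j,r}o_{j,r}q_{j,r}$. Both corrections decay faster than any power of $r$.

The increments $u_j=o_{j,r}-o_{j,r-1}$ then satisfy $pu_jp=0$ in case (a) and $u_j=qu_jq$ in case (b). At fixed $r$, split them into $O(r)$ families with disjoint intervals. In each family $\sum_jq_j\le\mathcal N$, and we may rescale so that $\|u_j\|\le1$.

For (a), write $u_j=b_j+c_j^\dagger$, with $b_j=u_jq_j$ and $c_j=p_ju_j^\dagger q_j$. Cauchy-Schwarz bounds both $\|\sum b_j\psi\|$ and $\|\sum c_j\psi\|$ by $\sqrt N\|\mathcal N^{1/2}\psi\|$. Commutation on disjoint intervals gives $\|\sum c_j^\dagger\psi\|^2\le\|\sum c_j\psi\|^2+N\|\psi\|^2$.

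For (b), $\sum u_j$ commutes with every $q_j$, and is bounded by $\sum q_j$ on each joint eigenspace. Summing over the families and over $r$ proves both claims. ∎

In particular, $\mu=M/\sqrt N$ obeys $\mu^2\le C(\mathcal N+1)$.

*Energy in a weak field.* Write $O^u=e^{iH_0u}Oe^{-iH_0u}$. We use the spectral filtering method of Ref. [18], with $\theta$ as in Eq. (13) and Fourier support in $(-\Delta,\Delta)$:

$$
\overline M=\int\theta(u)M^u\,du,\qquad K=-\int du\,\theta(u)\int_0^uM^v\,dv.
$$

Both operators are quasi-local, $i[H_0,K]=M-\overline M$, and $\overline M$ satisfies Lemma (b). Taylor expansion gives

$$
e^{ihK}(H_0+hM)e^{-ihK}=H_0+h\overline M+\frac{h^2}2\,i[K,M+\overline M]+O(N|h|^3).
$$

Since $K|+\rangle=-iH_0^{-1}M|+\rangle$, the commutator has expectation $-N\chi_N$ in each vacuum, where $\chi_N\to\chi(0)$.

By Lemma (a), its deviation from this value contributes at least $-Ch^2\sqrt{N(\mathcal N+1)}$, which is bounded below by $-C|h|(\mathcal N+1)-CN|h|^3$. Also $h\overline M\ge-C|h|\mathcal N$. For small $|h|$, the term $H_0\ge\Delta\mathcal N$ absorbs the multiples of $\mathcal N$. Hence

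$$
H_0+hM\ge-N\left(\tfrac12\chi_Nh^2+C|h|^3\right)-C. \tag{A2}
$$

## APPENDIX B: STABILITY OF THE NORMAL AND SUPERRADIANT BRANCHES

Write $a=(x+ip)/\sqrt2$, $y=\omega p-\kappa x$, and $G=\sqrt2g$. Equation (2) is equivalent to unitary evolution with a vacuum input field $A$ [19], for which $dA\,dA^\dagger=dt$ and

$$
\begin{aligned}
dx&=y\,dt+\sqrt\kappa\,(dA+dA^\dagger),\\
dy&=-(W^2x+2\kappa y+\omega G\mu)\,dt+\sqrt\kappa\,[(i\omega-\kappa)dA^\dagger+{\rm h.c.}].
\end{aligned} \tag{B1}
$$

We allow an auxiliary potential $V(x)$ in $H$, which adds $-\omega V'dt$ to $dy$. Define

$$
F=H_0+Gx\mu+\frac{y^2+W^2x^2}{2\omega}+V(x)+C_0.
$$

Let $\mathcal L^\dagger$ be the Heisenberg generator. The spin commutators in $\mathcal L^\dagger F$ cancel, and Eq. (B1) gives the exact identity

$$
\mathcal L^\dagger F=-\frac{2\kappa}\omega y^2+\frac{\kappa W^2}\omega+\frac\kappa2V''. \tag{B2}
$$

In terms of $h=Gx/\sqrt N$, we have $Gx\mu+W^2x^2/2\omega=hM+Nh^2/4\lambda$.

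*Proof of Theorem 1(iii).* Take $V=0$ and choose $h_*$ with $f(h_*)<f(0)$. Start from a ground state of $H_s+h_*M$ and a coherent cavity state with $\langle h\rangle=h_*$ and $\langle y\rangle=0$. Then $\langle F\rangle=N[f(h_*)-f(0)]+o(N)$.

By Eq. (B2), $\langle F\rangle$ increases at a rate bounded independently of $N$. It therefore remains below $-cN$ for a time of order $N$. Since $F\ge C_0-G\sqrt N|x|$, the photon number stays of order at least $N$. ∎

*Proof of Theorem 1(i).* The normal state may be only metastable. We first confine the field and then remove the confinement.

For $\lambda<\lambda_c$, apply Eq. (A2) to $(1-\delta_0)H_0+hM$ with small $\delta_0>0$. There is then $h_0>0$ such that

$$
H_0+hM+\frac{Nh^2}{4\lambda}\ge c(\mathcal N+Nh^2)-C\qquad(|h|\le h_0).
$$

Choose $V=Nv(h)$, where $v\ge0$ is smooth, vanishes for $|h|\le h_0/2$, and equals $|h|$ for $|h|\ge h_0$. Since $\|M\|=N$, a suitable $C_0$ gives

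$$
cQ\le F\le CQ,\qquad Q=\mathcal N+a^\dagger a+1. \tag{B3}
$$

Denote the confined dynamics by a tilde. Equation (B2) gives $\langle F\rangle_\sim\le C(1+t)$. For the second moment, use

$$
\mathcal L^\dagger F^2=\{F,\mathcal L^\dagger F\}+2\kappa[F,a]^\dagger[F,a],\qquad
\{F,y^2\}=2yFy+[y,[y,F]].
$$

The double commutator is bounded, as are $V''$ and $V'''$. The operator $[F,a]$ is a linear combination of $x$, $y$, $\mu$, and $V'$, whose squares are bounded by $CF$. Thus $\mathcal L^\dagger F^2\le-(4\kappa/\omega)\,yFy+CF$, and

$$
\langle F^2\rangle_\sim+\int_0^t\langle yFy\rangle_\sim\,ds\le C(1+t)^2. \tag{B4}
$$

Equation (B3) implies

$$
c\|x^2\psi\|^2\le\langle xFx\rangle\le\|x^2\psi\|\,\|F\psi\|+C,
$$

and likewise for $y$. It also gives $\|x\mu\psi\|^2\le C\langle xFx\rangle$. Every term of $F$, including $H_0$ by subtraction, is therefore bounded on $\psi$ by $C\|F\psi\|$. Hence $\langle Q^2\rangle_\sim\le C(1+t)^2$.

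Now let $\Psi_t$ and $\widetilde\Psi_t$ be the true and confined states, including the input field, and put $\delta(t)=\|\Psi_t-\widetilde\Psi_t\|$. Choose a smooth cutoff $Z(x)$ equal to one for $|h|\le h_0/4$ and zero for $|h|\ge h_0/2$. Since $ZV=0$,

$$
\frac d{dt}\langle\widetilde\Psi-\Psi|Z|\widetilde\Psi\rangle=\langle\widetilde\Psi-\Psi|\mathcal L^\dagger Z|\widetilde\Psi\rangle,\qquad
\mathcal L^\dagger Z=Z'y+\tfrac12(\kappa-i\omega)Z''.
$$

Here $|Z'|\le C|x|/N$, $|Z''|\le C/N$, and $|1-Z|\le Cx^2/N$. Using $\delta^2=2\,{\rm Re}\langle\widetilde\Psi-\Psi|\widetilde\Psi\rangle$ and Eq. (B4), we obtain

$$
\sup_{s\le t}\delta(s)\le\frac CN\left[\sup_{s\le t}\|x^2\widetilde\Psi_s\|+\int_0^t\big(1+\langle yFy\rangle_\sim^{1/2}\big)ds\right]
\le\frac{C(1+t)^{3/2}}N. \tag{B5}
$$

Because $\|\mathcal N\|\le N$, the true dynamics satisfies

$$
\langle\mathcal N\rangle\le2\langle\mathcal N\rangle_\sim+2N\delta^2\le C\left[1+t+\frac{(1+t)^3}N\right]. \tag{B6}
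$$

Finally, in the Heisenberg picture,

$$
a(t)\Psi_0=-ig\int_0^te^{-(i\omega+\kappa)(t-s)}\mu(s)\Psi_0\,ds.
$$

Together with $\mu^2\le C(\mathcal N+1)$, this proves Eq. (6). ∎

## APPENDIX C: FLUCTUATIONS AND THE DECAY LAW

*Upper bound on the loss of order.* In the ordered longitudinal chain, work in the frame of Appendix A and let $D=\sum_j(1-\sigma_j^x)/2$ count spins reversed relative to $|+\rangle$. Each filtered term of $N\overline m$ acts on the vacua as $m_0\sigma_j^x$. The Lemma gives

$$
\langle\overline m\rangle=m_0\left(1-\frac{2\langle D\rangle}N\right)+O\!\left(\frac{\langle Q\rangle}N\right),\qquad
\langle m_{\rm AF}-\overline m\rangle=O\!\left(\sqrt{\frac{\langle Q\rangle}N}\right). \tag{C1}
$$

The operator $[H_0,D]$ satisfies Lemma (b), and $[M,D]$ satisfies Lemma (a). Therefore

$$
\left|\frac{d\langle D\rangle}{dt}\right|\le C\langle Q\rangle. \tag{C2}
$$

Equations (6) and (B6) give $\langle Q\rangle\le C(1+t)$ for $t\le\sqrt N$. This proves Theorem 2(i), since that bound is trivial at later times.

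*Linear fluctuation equations.* Every spin operator obeys the exact Duhamel identity

$$
O(t)=O^t(0)+G\int_0^tx(s)\,\big(i[\mu,O^{t-s}]\big)(s)\,ds. \tag{C3}
$$

Apply it to fluctuation operators in the sense of Ref. [20]. We need $\eta=\mu$ and, in the ordered longitudinal chain,

$$
\eta=N^{-1/2}\sum_j(-1)^jo_j,
$$

where the $o_j$ are translates of a Hermitian quasi-local operator.

The commutator $i[\mu,\eta^u]$ is a quasi-local sum divided by $N$. Let $R$ be its deviation from its expectation in $|+\rangle$. Subtracting a multiple of $D/N$, if the two vacua give different expectations, reduces $R$ to Lemma (a). Hence

$$
\|R\|\le P(u),\qquad
\|R\psi\|\le\frac{P(u)}{\sqrt N}\langle Q+D\rangle^{1/2},\qquad
\|xR\psi\|^2\le\|x^2\psi\|\,\|R\|\,\|R\psi\|, \tag{C4}
$$

where $P$ denotes a polynomial and the $D$ term is omitted when it is not needed.

For the confined dynamics, Appendix B and Eq. (C2) bound all moments in (C4) polynomially in $t$. Replacing the commutator in (C3) by its vacuum value therefore makes an error of norm at most $P(t)N^{-1/4}$ on the initial state. The same bound covers the force $V'$, because $|V'|\le Cx^2/\sqrt N$.

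For the true dynamics at any $\lambda$, the Lemma gives $\|(\mathcal L^\dagger Q)\psi\|\le C\|Q\psi\|$. Since $\mathcal L^\dagger Q^2=\{Q,\mathcal L^\dagger Q\}+2\kappa a^\dagger a$, it follows that $\langle Q^2\rangle\le e^{Ct}$. The error in (C3) thus vanishes as $N\to\infty$ at fixed $t$ in this case as well.

For $\eta=\mu$, the vacuum commutator tends to $-\zeta(u)$, where $\zeta(u)=2\int\sin(\nu u)S(d\nu)$. Let $\mathcal G$ solve

$$
\ddot{\mathcal G}+2\kappa\dot{\mathcal G}+W^2\mathcal G=\omega G^2\int_0^t\zeta(t-s)\mathcal G(s)\,ds,\qquad
\mathcal G(0)=0,\quad\dot{\mathcal G}(0)=1, \tag{C5}
$$

and put $r=\sqrt\kappa\,[\dot{\mathcal G}+(\kappa+i\omega)\mathcal G]$. With $\hat r(z)=\int_0^\infty e^{izt}r(t)\,dt$,

$$
\hat{\mathcal G}(z)=\frac1{\Xi(z)},\qquad \hat r(z)=\frac{\sqrt\kappa\,(\kappa+i\omega-iz)}{\Xi(z)}. \tag{C6}
$$

Up to the errors just estimated, Eqs. (B1) and (C3) give

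$$
x(t)\Psi_0=\int_0^tr(t-s)\,dA^\dagger(s)\Psi_0+\frac{r(t)}{\sqrt{2\kappa}}\,a^\dagger\Psi_0-\omega G\int_0^t\mathcal G(t-s)\,\mu^s\Psi_0\,ds. \tag{C7}
$$

The three terms are mutually orthogonal.

*Proof of Theorem 1(ii).* Equation (C7) implies $\lim_N\langle x^2\rangle\ge\int_0^t|r|^2$. For $\lambda>\lambda_c$, we have $\Xi(0)=W^2(1-\lambda/\lambda_c)<0$, whereas $\Xi(is)\to+\infty$ as $s\to\infty$. Thus $\hat r$ has a pole in the upper half-plane. A polynomial bound on $\int_0^t|r|^2$ would make $\hat r$ analytic there, a contradiction. ∎

*Proof of Theorem 2(ii).* Let $\mathfrak h$ be the space of wave functions on finite nonempty sets of reversed spins, with momentum $\pi$ and normalization per site. Equivalently, it is the direct sum of the $2l$-wall spaces at that momentum.

On $\mathfrak h$, $H_0$ acts as multiplication by $E(\mathbf k)$, and $D$ acts as $d=\sum_i(X_{2i}-X_{2i-1})$, where the $X_i$ are the ordered wall positions. The vector $\mu|+\rangle$ becomes $\phi$. In each sector, $E$ is analytic and nonconstant, so $S$ is absolutely continuous.

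**Step 1: Bounds on the linear solution.** For $\lambda<\lambda_c$, define $\xi(t)=-iG\int_0^te^{-iE(t-s)}\phi\,\mathcal G(s)\,ds$. By Eq. (C5), the quadratic form

$$
\langle\xi,E\xi\rangle+2G\mathcal G\,{\rm Re}\langle\phi,\xi\rangle+\frac{\dot{\mathcal G}^2+W^2\mathcal G^2}{2\omega}
$$

decreases at the rate $2\kappa\dot{\mathcal G}^2/\omega$. It is positive definite because $2\lambda\chi(0)<1$. The same argument applies to $r$, which also solves the equation in (C5). Writing $\hat r_t$ and $\hat{\mathcal G}_t$ for transforms truncated at time $t$, we conclude that

$$
|\mathcal G(t)|+|r(t)|+\|\hat{\mathcal G}_t(\pm E)\phi\|+\|\hat r_t(E)\phi\|\le C. \tag{C8}
$$

For ${\rm Im}\,z>0$,

$$
\frac{\Xi(z)}z=\frac{\Xi(0)}z-z-2i\kappa-\omega G^2\int\frac{S(d\nu)}\nu\left(\frac1{\nu-z}-\frac1{\nu+z}\right).
$$

Every term has nonpositive imaginary part, so $|\Xi(z)|\ge2\kappa|z|$. Since $\Xi(0)>0$, the function $\hat r$ is bounded in the upper half-plane. By Fatou's theorem it has nontangential boundary values $\hat r(\nu)$ almost everywhere, and $\Gamma=G^2|\hat r|^2$.

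Plancherel's theorem gives

$$
\frac1t\int_0^t|\hat r_u(\nu)-\hat r(\nu)|^2du\le C\int\frac{|\hat r(\nu+(s+i)/t)-\hat r(\nu)|^2}{1+s^2}\,ds.
$$

Integrating against $S$ and using dominated convergence yields

$$
\int_0^t\|[\hat r_u(E)-\hat r(E)]\phi\|^2du=o(t). \tag{C9}
$$

**Step 2: Reduction to $\mathfrak h$.** Equation (C3) gives exactly

$$
\langle D\rangle(t)=G\int_0^t\langle x(s)\,\eta_{t-s}(s)\rangle\,ds,\qquad \eta_u=i[\mu,D^u].
$$

Each $\eta_u$ is a fluctuation operator, whose vacuum vector in $\mathfrak h$ is $-ie^{iEu}d\,e^{-iEu}\phi$.

Consider free bosons with one-particle space $\mathfrak h$, with $\mu$ replaced by the field operator of $\phi$, and with $D$ replaced by the second quantization of $d$. This model obeys the same Duhamel identities with scalar commutators, and it has the same initial inner products. The finite-size corrections to those inner products are smaller than any power of $N$ for $t\le\sqrt N$, by quasi-locality.

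By Eqs. (C4) and (C8), the confined spin model and the boson model differ in $\langle D\rangle$ by at most $P(t)N^{-1/4}$. This tends to zero for $t\le N^\alpha$ if $\alpha$ is small enough. By Eq. (B5), removing the confinement changes $\langle D\rangle^{1/2}$ by $O((1+t)^{3/2}/\sqrt N)$, which is also negligible.

Solving the bosonic annihilation equation, we are left with

$$
\langle D\rangle=\langle\Phi,d\,\Phi\rangle,\qquad \Phi=G\int_0^te^{-iE(t-s)}\phi\otimes x(s)\Psi_0\,ds. \tag{C10}
$$

**Step 3: Long-time asymptotics.** Insert the three terms of Eq. (C7) into (C10). They remain orthogonal. By the Lieb-Robinson bound, the part of $e^{-iEv}\phi$ with $d>Cu$, for $v\le u$, is smaller than any power of $u$, even after multiplication by $d$. We may therefore cut off $d$ at a constant times the elapsed time.

The initial-photon part of $\Phi$ has bounded norm by Eq. (C8). The spin-vacuum part is $\phi\otimes\phi$ multiplied, up to a constant and a phase, by

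$$
\frac{e^{i(\nu+\nu')t}\hat{\mathcal G}_t(-\nu')-\hat{\mathcal G}_t(\nu)}{\nu+\nu'},
$$

where $\nu$ and $\nu'$ are the energies of the two factors. It also has bounded norm, by Eq. (C8) and the gap. These two parts contribute $O(t)$ to $\langle D\rangle$.

The input-noise part contributes

$$
G^2\int_0^t\big\langle\hat r_u(E)\phi,\;e^{iEu}d\,e^{-iEu}\,\hat r_u(E)\phi\big\rangle\,du.
$$

With $d$ cut off at $Cu$, Eq. (C9) allows us to replace $\hat r_u$ by $\hat r$ at a cost $o(t^2)$. Under free evolution, relative positions divided by $u$ converge to relative group velocities. Hence $e^{iEu}\min(d/u,C)\,e^{-iEu}$ converges strongly to $L$. It follows that

$$
\langle D\rangle=\frac{t^2}2\langle\phi,\Gamma(E)L\phi\rangle+o(t^2).
$$

Equation (C1) now gives Eqs. (15) and (16).

Finally, $L>0$ almost everywhere. The boundary values of the nonzero bounded analytic function $\hat r$ are nonzero almost everywhere, and $\phi\ne0$ by the sum rule preceding Eq. (9). Therefore $\Lambda>0$. ∎
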